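\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\def\om{\omega}
\def\al{\alpha}
\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\New}{\mathrm{New}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Up}{\mathrm{Up}}

\title[]{On the power pseudovarieties $\mathbf{PB}$, $\mathbf{POCR}$ and $\mathbf{PCR}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bases of pseudoidentities are found for the pseudovarieties $\mathbf{PB}$ and $\mathbf{POCR}$ generated by the power semigroups of finite bands and of finite orthogroups, and both are shown to have decidable membership. For the pseudovariety $\mathbf{PCR}$ generated by the power semigroups of all finite completely regular semigroups, pointlike pairs are shown not to be computable. In particular, $\mathbf{PCR}$ is neither hyperdecidable nor tame.
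\end{abstract}
\maketitle

For a pseudovariety $\pv V$ of finite semigroups, let $\pv{PV}$ be the pseudovariety generated by the power semigroups of the members of $\pv V$. The basic problem about this operator is to describe $\pv{PV}$ effectively for the classical pseudovarieties $\pv V$; see \cite[Chapter 11]{Abook} and \cite{Apower}. There is no general solution, since Auinger and Steinberg \cite{AS} constructed a decidable $\pv V$ for which $\pv{PV}$ is undecidable.

For groups, $\pv{PG}$ is the pseudovariety of block groups; Henckell and Rhodes \cite{HR} deduced this from the theorem of Ash \cite{Ash}. For completely simple semigroups, the work of Steinberg, Ka\v{d}ourek and Auinger (see \cite{Au,Kad}) shows that $\pv{PCS}$ is defined by
\begin{equation}\label{pcs}
x((yx)^\om(zx)^\om)^\om=x((zx)^\om(yx)^\om)^\om.\tag{$\sharp$}
\end{equation}
Both results concern semigroups with a single $\mathcal J$-class. The next pseudovarieties to consider are $\pv B$ (bands), $\pv{OCR}$ (orthogroups, that is, completely regular semigroups whose idempotents form a subsemigroup) and $\pv{CR}$ (all completely regular semigroups). We prove the following.
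\begin{itemize}
\item $\pv{PB}$ and $\pv{POCR}$ are each defined by three families of pseudoidentities, and both have decidable membership (Theorem \ref{ortho}).
\item It is undecidable whether two regular languages can be separated by a language recognized in $\pv{PCR}$. Equivalently, $\pv{PCR}$-pointlike pairs are not computable (Theorem \ref{undec}).
\end{itemize}
Thus the power operator produces an unsolvable problem already from the pseudovariety defined by $x^{\om+1}=x$. The membership problem for $\pv{PCR}$ is not settled here, but the second result shows that it cannot be solved by proving that $\pv{PCR}$ is tame.

Section \ref{prelim} translates both questions into questions about ascending chains in a well quasi-order on words. The two theorems are proved in Section \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Definitions, notation}
We refer to \cite{Abook} for pseudovarieties and pseudowords. Words and pseudowords may be empty, and $c(w)$ is the set of letters occurring in $w$. The power semigroup $\mathfrak P(S)$ consists of all subsets of $S$.

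For a pseudovariety of groups $\pv H$, let $\pv{CR(H)}$ and $\pv{OCR(H)}$ consist of those members of $\pv{CR}$ and $\pv{OCR}$ whose subgroups lie in $\pv H$. For trivial $\pv H$ both are $\pv B$. Let $\pv V$ be one of these pseudovarieties. It is closed under adjoining an identity, so $S\in\pv{PV}$ if and only if $S^1\in\pv{PV}$. A member of $\pv{PV}$ divides a finite product of power semigroups, and hence remains a member when $\pv H$ is replaced with a suitable finitely generated subpseudovariety. Two languages $K,L\subseteq A^*$ are \emph{separable by $\pv{PV}$} if they have disjoint images under some homomorphism from $A^*$ to a monoid in $\pv{PV}$.

Up to the end of Subsection \ref{windows}, $\pv H$ is \textbf{finitely generated}, $N$ is a positive multiple of its exponent, and $\pv V$ is $\pv{CR(H)}$ or $\pv{OCR(H)}$. We write $u\sim v$ if $\pv V\models u=v$. Over a finite alphabet $A$ the monoid $A^*/{\sim}$ is finite, because completely regular semigroups with locally finite subgroups are locally finite \cite{Brown}. Equivalent words have the same content, and the words of content $A$ make up the minimal ideal of $A^*/{\sim}$. The following facts belong to the classical theory of free completely regular semigroups (compare \cite{KP}).

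\begin{Lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $c(y)\subseteq c(x)$ then $x(yx)^N\sim x$.
\item[(b)] Let $u\sim v$ and let $D$ be a set of letters. The longest prefixes of $u$ and $v$ that lie in $D^*$ are equivalent and are followed by the same letter, if any. The dual statement holds for suffixes.
\item[(c)] If $\pv V=\pv{OCR(H)}$ and $c(y)\subseteq c(x)$, then $xyx\sim x$ if and only if $\pv H\models xy=1$.
\item[(d)] If $\pv V=\pv{CR(H)}$, then the congruence $\sim$ is generated by the pairs $(x,\ x\,u(y_1x,\dots,y_kx))$, where $c(y_i)\subseteq c(x)$ and $u$ is a word with $\pv H\models u=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We compute in the minimal ideal of $c(x)^*/{\sim}$, which is completely simple. This gives (a) and shows that the pairs in (d) belong to $\sim$. The quotient by these pairs is completely regular and its subgroups satisfy the laws of $\pv H$. It is therefore finite and in $\pv{CR(H)}$, which proves (d). In (c) the minimal ideal is a rectangular group, so $w\mapsto x^Nwx^N$ is a homomorphism to the group containing $x$ and $xyx$. This proves sufficiency; necessity holds since $\pv H\subseteq\pv V$.

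For (b), take a monoid $S\in\pv V$. Adjoin the pairs $(s,b)$, with $s\in S$ and $b$ a letter, as left zeros, and put $s'(s,b)=(s's,b)$. The resulting monoid is in $\pv V$. Now map the letters of $D$ arbitrarily to $S$ and each other letter $b$ to $(1,b)$.
\end{proof}

\subsection{A well quasi-order on words}
Let $A$ be a finite alphabet, and give each letter an infinite supply of \emph{copies}. A \emph{lift} of $u\in A^*$ is obtained by replacing each occurrence of a letter with one of its copies. It is \emph{uniform} if only one copy of each letter is used. By $\bar u$ we denote a lift in which no copy is used twice. Put
\[u\le v\iff\text{each lift of $u$ is $\sim$-equivalent to some lift of $v$}.\]
It suffices to test the lift $\bar u$, since the others are substitution instances of it. Clearly $\le$ is a quasi-order compatible with multiplication, and $u\le v$ implies $u\sim v$. Moreover, $u\le v$ implies $\phi(u)\subseteq\phi(v)$ for every homomorphism $\phi:A^*\to\mathfrak P(S)$ with $S$ a monoid in $\pv V$.

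A \emph{step} is a replacement $lxr\to lxyxr$ such that $\bar x\sim\bar x\hat y\bar x$ for some lift $\hat y$ of $y$.

\begin{Lemma}\label{steps}
If $u\le v$ then $v$ is obtained from $u$ by finitely many steps.
\end{Lemma}

\begin{proof}
Let $w\sim\bar u=x_1\cdots x_n$. We show by induction on $n$ that $w$ arises from $\bar u$ by replacements $X\to XyX$, where $X$ is a factor of $\bar u$ and $X\sim XyX$. This is clear for $n\le1$. Let $n\ge2$, and consider the first $x_n$ and the last $x_1$ in $w$.

Suppose they occur in this order: $w=px_nyx_1q$. By Lemma \ref{basic}(b), $p\sim x_1\cdots x_{n-1}$ and $q\sim x_2\cdots x_n$. Replace $\bar u$ with $\bar uy\bar u\sim w$, and use the induction hypothesis twice.

Otherwise $w=px_1mx_nq$, where $px_1m\sim x_1\cdots x_{n-1}$, $mx_nq\sim x_2\cdots x_n$ and $m\sim x_2\cdots x_{n-1}$. By induction we may pass from $\bar u$ to $(px_1x_2\cdots x_{n-1})x_n$, and from there to $px_1(mx_nq)$.
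\end{proof}

\begin{Prop}\label{wqo}
The relation $\le$ is a well quasi-order (wqo) on $A^*$.
\end{Prop}

\begin{proof}
We use induction on $|A|$, and the fact that finite unions and finite products of wqo subsets of $A^*$ are wqo. Let $Y$ be the set of words of content $A$ without a proper prefix of content $A$. By induction, $Y$ and the set of words of content other than $A$ are wqo. So it suffices to treat $Y^+$.

Let $F=A^*/{\sim}$, and order $Q=F\times Y\times F$ by $\le$ in the middle and by equality in the outer components. A \emph{path} is a nonempty sequence of triples $q_i=(\lambda_i,b_i,\mu_i)$ with $\lambda_{i+1}=\lambda_ib_i$ and $\mu_i=b_{i+1}\mu_{i+1}$. Its \emph{label} is $b_1b_2\cdots$ and its \emph{joints} are the pairs $(q_i,q_{i+1})$. Each word in $Y^+$ is the label of a path.

We claim: \emph{if a path begins and ends with triples $\ge(\lambda,b,\mu)$ and contains at least $2N+1$ such triples, then its label is $\ge b$.} Indeed, the label has the form $b^{(0)}y_1b^{(1)}\cdots y_Nb^{(N)}$ with $b^{(i)}\ge b$, $y_i\in Y^+$, $\lambda by_i=\lambda$ and $y_ib\mu=\mu$. In the minimal ideal of $F$ we get $y_i\mathrel{\mathcal L}\lambda$ and $y_i\mathrel{\mathcal R}\mu$, whence $y_i\sim y_iby_j\sim y_j$. Lift $y_1\cdots y_N$ uniformly, using copies that occur in $\bar b$. Lemma \ref{basic}(a) gives $b\le by_1b\cdots y_Nb$, and the claim follows.

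For a downward closed $D\subseteq Q^2$, let $W(D)$ be the set of labels of paths with all joints in $D$. As $Q^2$ is wqo, its downward closed subsets satisfy the descending chain condition. Suppose that $D$ is minimal such that $W(D)$ is not wqo. Choose paths $\pi_0,\pi_1,\dots$ with joints in $D$ whose labels form a bad sequence. We may assume that each has a joint, and that their first triples, as well as their last triples, form ascending sequences. Let $\pi_0=q_1\cdots q_k$, and let $\Pi$ be the sequence of its joints, each repeated $4N+1$ times in succession.

Suppose that $\Pi$ is termwise below a subsequence of the joints of some $\pi_j$, $j>0$. Cut $\pi_j$ at the middle one of each group of $4N+1$ matched joints. The claim applies to $q_i$ and the $i$th piece, so the label of $\pi_0$ is below that of $\pi_j$, a contradiction. Hence greedy matching of $\Pi$ fails in each $\pi_j$. Cutting at the joints that do get matched leaves at most $|\Pi|$ pieces, each having no joint above a certain term of $\Pi$. So all these labels lie in a finite union of finite products of sets $W(D')$ with $D'\subsetneq D$. This union is wqo, again a contradiction.
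\end{proof}

The use of alternating chains for separation is modelled on the case of the subword order \cite{CMM}.

\begin{Cor}\label{chains}
Languages $K,L\subseteq A^*$ are separable by $\pv{PV}$ if and only if no infinite chain $v_0\le v_1\le\cdots$ alternates between $K$ and $L$. If $\al:A^*\to M$ is a homomorphism onto a finite monoid, then $M\in\pv{PV}$ if and only if $\al$ is eventually constant on each ascending chain.
\end{Cor}

\begin{proof}
A homomorphism to $\mathfrak P(S)$, $S\in\pv V$, is eventually constant on each ascending chain. Hence so is every homomorphism to a member of $\pv{PV}$.

For the converse, note that $\{v\mid u\le v\}$ is recognized by $\mathfrak P(c(\bar u)^*/{\sim})$: map each letter to the set of its copies in $\bar u$. So if $K$ and $L$ are not separable, then for each $k$ there are $u_k\in K$ and $v_k\in L$ lying above the same words of length at most $k$. By Proposition \ref{wqo} we may assume that both sequences ascend. Then $u_k\le v_n$ and $v_k\le u_n$ for all large $n$, which yields an alternating chain. The second assertion follows by separating the fibres of $\al$ from each other.
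\end{proof}

\subsection{Windows and edges}\label{windows}
Fix a nonempty set $\Sigma$ of letters, and call a word \emph{full} if it contains all of them. In a full word, the occurrences of minimal full factors are its \emph{windows}, and the occurrences of maximal non-full factors are its \emph{blocks}. From left to right they alternate as
\[m_0,X_1,m_1,\dots,X_k,m_k,\]
where $X_i$ extends from the letter before $m_i$ to the letter after $m_{i-1}$. Each block omits exactly one letter $s\in\Sigma$. An inner block $m_i$, $0<i<k$, occurs in a factor $sm_is$, called an \emph{edge from $X_i$ to $X_{i+1}$}. Windows that share a position have distinct first letters, so a position lies in at most $|\Sigma|$ windows.

\begin{Lemma}\label{surgery}
Let $lxr$ be full and $c(y)\subseteq c(x)$.
\begin{enumerate}
\item[(a)] If $x$ is not full, the blocks of $lxr$ correspond, in order, to those of $lxyxr$. In the blocks containing the displayed $x$, which form a nonempty interval, $x$ is replaced with $xyx$. The others are unchanged.
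\item[(b)] If $x$ is a window, the blocks of $lxyxr$ are those of $lxr$, with the inner blocks of $xyx$ inserted at that window.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (b) is clear. In (a), consider the blocks omitting $s$. If $s\notin c(x)$, the maximal $s$-free factors of the two words correspond and have the same contents. If $s\in c(x)$, no such block lies between two occurrences of $s$ in $xyx$, as $x$ is not full. So these blocks end before the first $s$ of $xyx$ or begin after its last $s$, and they are the same in both words.
\end{proof}

Call edges $sms$ and $sm's$ \emph{similar} if $m\sim m'$. By Lemma \ref{basic}(b), their initial windows are then equivalent, and so are their final windows.

\begin{Lemma}\label{invariant}
Let $\pv V=\pv{CR(H)}$, and let $f$ map edges to a group in $\pv H$, taking equal values on similar edges. For a word $w$, let $f(w)$ be the product of the values of its edges, in order. Then $w\sim w'$ implies $f(w)=f(w')$.
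\end{Lemma}

\begin{proof}
It suffices to consider one application of a pair from Lemma \ref{basic}(d). If $x$ is not full, use Lemma \ref{surgery}(a). Otherwise $x=lXr$ for a window $X$, and $X$ is replaced with $Xu(z_1X,\dots,z_kX)$, where $z_i=ry_il$. This inserts the factor $u(f(Xz_1X),\dots,f(Xz_kX))=1$ into the product.
\end{proof}

\subsection{A uniform consequence of Ash's theorem}
We use Ash's theorem in the following form \cite{Ash,PR,RZ}; see also \cite{PZgroup}. Let $L$ be the set of labels of paths from $p$ to $q$ in a finite automaton. The closure of $L$ in the profinite topology of the free group is the set of labels of \emph{generalized paths} from $p$ to $q$. In these, a transition lying on a cycle may also be traversed backwards, with inverse label. We also use the consequence that $\pv G$-pointlike pairs are computable.

Let $\al:A^*\to M$ be a homomorphism onto a finite monoid, extended to copies and to pseudowords. For $C\subseteq A$ put $M_C=\al(C^*)$. For any pseudovariety of groups $\pv H$, define
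\begin{align*}
I(\pv H)&=\{(\al(x),\al(y))\mid x\in A^*,\ y\text{ a pseudoword over }c(\bar x),\ \pv H\models\bar xy=1\},\\
J_C(\pv H)&=\{(\al(q),\al(s))\mid q,s\text{ pseudowords over }C,\ \pv H\models q=s\}.
\end{align*}
The number of variables in the first definition is unbounded.

\begin{Lemma}\label{ash}
The sets $I(\pv G)$ and $J_C(\pv G)$ are computable. There is a finitely generated $\pv H$ such that $I(\pv H)=I(\pv G)$ and $J_C(\pv H)=J_C(\pv G)$ for all $C$.
\end{Lemma}

\begin{proof}
The set $J_C(\pv G)$ consists of the $\pv G$-pointlike pairs of $M_C$. By compactness it equals $J_C(\pv H)$ for all sufficiently large finitely generated $\pv H$. For $I$ we may treat the words $x$ of each content $C$ separately.

Consider the automaton $\mathcal A$ with state set $M$ and transitions $m\to m\al(a)$ labelled by $a\in C$; a copy of $a$ may be read in place of $a$. For $g$ in the free group on $C$, let $[g]$ be the relation on $M$ given by the generalized paths with label $g$. It is computable, by saturating $\mathcal A$ with empty transitions. For $x=a_1\cdots a_n$ of content $C$ define subsets of $M$ by
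\[Q_n=\{1\}[1],\qquad Q_{i-1}=Q_i[a_i^{-1}].\]
A finite automaton reading $x$ backwards computes $Q_0$. Hence the set $I'$ of all pairs $(\al(x),m)$ with $m\in Q_0$ is computable.

Let $m\in Q_0$, and take a generalized path from $1$ to $m$ whose label reduces to $a_n^{-1}\cdots a_1^{-1}$. Lift the surviving letters as in $\bar x$, and the cancelling ones uniformly to $c(\bar x)$. Then $\bar x^{-1}$ is seen to lie in the closure of the set of words over $c(\bar x)$ with value $m$. By compactness, $I'\subseteq I(\pv G)$.

Next, let $\mathcal D$ be the graph whose vertices are the sets $Q\subseteq M$ with $Q[1]=Q$, with an arrow $Q[a^{-1}]\to Q$ for each $Q$ and each $a\in C$. Regard this arrow as a copy of $a$. For vertices $Q,Q'$ and $m\in M$, consider the language of all words $dy$ over the arrows such that $d$ is a path from $Q$ to $Q'$ and $\al(y)=m$. There are finitely many such languages. Whenever $1$ is not in the closure of one of them, let $\pv H$ contain a finite group witnessing this.

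Suppose that $\pv H\models\bar xy=1$ and $\al(y)=m$; we may take $y$ to be a word. Substitute the arrow $Q_{i-1}\to Q_i$ belonging to $a_i$ for the $i$th letter of $\bar x$. By the choice of $\pv H$, the closure of the language given by $Q_0,Q_n,m$ contains $1$. Ash's theorem yields a reduced word over the arrows which is an undirected walk from $Q_n$ to $Q_0$ in $\mathcal D$, and is also the reduced label of a generalized path from $1$ to $m$ in $\mathcal A$. Follow both, letter by letter. The state of $\mathcal A$ always belongs to the current vertex of $\mathcal D$, because $Q[a^{-1}][a]\subseteq Q[1]=Q$. Thus $m\in Q_0$, and $I(\pv G)\subseteq I(\pv H)\subseteq I'$.
\end{proof}

\section{The main results}\label{main}

\subsection{Characterization of the members of $\mathbf{PB}$ and $\mathbf{POCR}$}

\begin{Thm}\label{ortho}
Let $\pv H$ be $\pv G$ or a finitely generated pseudovariety of groups. A finite semigroup $S$ belongs to $\pv{POCR(H)}$ if and only if $S^1$ satisfies the following pseudoidentities:
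\begin{enumerate}
\item[(i)] $x((yx)^\om(zx)^\om)^\om=x((zx)^\om(yx)^\om)^\om$, where $x,y,z$ are words with $c(yz)\subseteq c(x)$;
\item[(ii)] $(xyxt)^\om xt(xyxt)^\om=(xyxt)^{\om+1}$, where $x$ is a product of distinct variables, $t$ is a further variable, and $y$ is a pseudoword over $c(x)$ with $\pv H\models xy=1$;
\item[(iii)] $(xqyr)^\om xqyt(xsyt)^\om=(xqyr)^\om(xsyt)^{\om+1}$, where $x,y,q,r,s,t$ are pseudowords with $c(qrst)\subseteq c(x)=c(y)$ and $\pv H\models q=s$.
\end{enumerate}
The pseudovarieties $\pv{PB}$ and $\pv{POCR}$ have decidable membership.
\end{Thm}

\begin{proof}
In parts 1--4, $\pv H$ is finitely generated and $\le$ refers to $\pv{OCR(H)}$.

1. We show that the pseudoidentities hold in $\mathfrak P(T)$ for each monoid $T\in\pv{OCR(H)}$. By approximation, all parameters may be taken to be words. Choose $N$ so that $N$th powers in $\mathfrak P(T)$ are idempotent. Lifting $wz$ uniformly and applying Lemma \ref{basic}(c), we obtain
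\begin{equation}\label{star}
x\le(xw)^Nzx\quad\text{if }c(wz)\subseteq c(x)\text{ and }\pv H\models z=1.\tag{$*$}
\end{equation}
For (i), put $e=(yx)^N$ and $f=(zx)^N$. Then $x\le xe$ and $x\le xf$, so
\[x(fe)^N\le x(ef)^Ne\le x(ef)^{N+1}\le x(ef)^{2N}.\]
The opposite inclusion in $\mathfrak P(T)$ follows by symmetry. For (ii), put $u=xt$ and $v=xyxt$. Then $u\le v$, and $v\le v^N(uv^{N-1})v$ by \eqref{star}. Hence
\[v^Nuv^N\le v^{2N+1}\le v^{2N}uv^{2N}.\]
For (iii), put $e=xqyr$, $f=xsyt$ and $g=xqyt$. By \eqref{star} we have $x\le e^Ngf^{N-1}x$ and $y\le(yrxq)^{2N-1}yrf^Nxs\,y$. Therefore
\[e^Nf^{N+1}\le e^{2N}gf^{2N}\quad\text{and}\quad e^Ngf^N\le e^{3N}f^{2N+1}.\]

2. Conversely, let $\al:A^*\to M=S^1$ be onto. We assume only the following equations in $M$: (i) for the values of words over $A$ satisfying the content condition; (ii) for $(x,y)\in I(\pv H)$ and $t\in M$; and (iii) for $(q,s)\in J_C(\pv H)$, $r,t\in M_C$ and values $x,y$ of words of content $C$. They have three consequences.

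\smallskip
(A) \emph{If $c(x)=C$, then $M_C\al(x)$ has no nontrivial right zero subsemigroup, and $\al(x)M_C$ has no nontrivial left zero subsemigroup.}

If $\{f_1,f_2\}\subseteq M_C\al(x)$ is right zero, (i) gives $\al(x)f_1=\al(x)f_2$, and so $f_1=f_1f_1=f_1f_2=f_2$. Shifting the brackets in (i) gives the dual statement.

\smallskip
(B) \emph{If $u\le v$, $e^2=e$ and $e\al(v)e=e$, then $e\al(u)e=e$.}

By Lemma \ref{steps} we may assume that $u=lxr\to lx'r=v$ is a step. Suppressing $\al$, put $t=rel$. Then $x't$ is idempotent, so (ii) reads $x't\,xt\,x't=x't$. Multiply by $el$ on the left and by $x're$ on the right.

\smallskip
(C) \emph{Let $e,f\in M_C$ be idempotents, and let $a_i,y_i,b_i\in C^*$ with $c(y_i)=C$, for $i=1,2$. Suppose that $e\al(a_iy_i)\mathrel{\mathcal R}e$ and $\al(y_ib_i)f\mathrel{\mathcal L}f$ in $M_C$, and that $\pv H\models a_1y_1b_1=a_2y_2b_2$. Then $e\al(a_1y_1b_1)f=e\al(a_2y_2b_2)f$.}

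Prefix to both $a_i$ a word of value $e$, and append to both $b_i$ a word of value $f$. There are then $c_i,d_i\in C^*$ with $\al(a_iy_ic_i)=e$ and $\al(d_iy_ib_i)=f$. By passing to $N$th powers we may make these four products trivial in $\pv H$. Now (iii) applies with
\[x=y_1,\quad y=y_2,\quad q=c_1a_2,\quad r=c_2a_1,\quad s=b_1d_2,\quad t=b_2d_1.\]
Multiplying it by $a_1$ on the left and by $y_1b_1$ on the right gives (C).

\smallskip
3. By Corollary \ref{chains}, we have to show that $\al$ is eventually constant on each chain $v_0\le v_1\le\cdots$. Its terms have a common content $C$. We use induction on $|C|$, the case $C=\emptyset$ being trivial, and take windows and blocks with respect to $\Sigma=C$.

By Lemma \ref{steps} we may assume that $v_{t+1}$ arises from $v_t$ by a step $x\to xyx$. If $x$ is full we may assume that it is a window: for $x=lXr$, the replacement $X\to X(ryl)X$ is a step by Lemma \ref{basic}(c), after the copies not in $\bar X$ have been replaced with copies in $\bar X$. Lemma \ref{surgery} now lets us follow each block through time, and the blocks that ever appear form a linearly ordered set. The successive words in one block form a chain of smaller content, so their value changes only finitely often.

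Suppose that $\al(v_t)\ne\al(v_{t+1})$ at times $t_1<t_2<\cdots$. Let $Z_k$ be the interval of blocks altered or created by the step at time $t_k$, and let $g_k$ and $h_k$ be its first and last members. A block altered at such a time changes its value. Hence each block lies in only finitely many $Z_k$. Passing to a subsequence, we may assume that $(g_k)$ and $(h_k)$ are strictly monotone sequences of inner blocks.

For inner blocks $m\le m'$ present at time $t$, let $X(m;t)$ be the window following $m$, and let
\[F(m,m';t)=X(m;t)\,\sigma(m,m';t)\]
be the factor of $v_t$ from the beginning of $X(m;t)$ to the end of $X(m';t)$. By Lemma \ref{surgery}, $F(m,m';t)\le F(m,m';t+1)$.

Suppose that $(m_k)$ is one of the sequences $(g_k)$, $(h_k)$ and is increasing. By Ramsey's theorem we may assume that
\[\al(X(m_i;t_k))=\xi,\qquad \al(\sigma(m_i,m_j;t_k))=e\]
do not depend on $i<j<k$. Then $e\in M_C$ is idempotent. Also $e\in M\xi$, because $\sigma(m_i,m_j;t_k)$ ends with $X(m_j;t_k)$ when $j\ge i+|C|$.

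Let $k$ be large and $t\in\{t_k,t_k+1\}$. Then $Z_k$ lies to the right of $m_2$. So the prefix $P$ of $v_t$ ending with $X=X(m_2;t)$ is the same for both choices of $t$, and $\al(P)e=\al(P)$. We claim:

\smallskip
(D) \emph{Let $XW\le F(m_2,m;t)$, where $m\le m_n$ for some $n\ge k$. Then $e\al(W)\mathrel{\mathcal R}e$ in $M_C$. If $m=m_k$, then $e\al(W)e=e$.}

Put $w=\sigma(m,m_n;t_{n+1})$, and choose a word $z$ with $\al(z)\xi=e$. Then $zXWw\le zF(m_2,m_n;t_{n+1})$, and the latter word has value $e$. By (B), $e\al(Ww)e=e$. If $m=m_k$, take $n=k$, so that $w$ is empty.

\smallskip
4. We now reach a contradiction in each of three cases.

Suppose that $(h_k)$ increases, and take $m_k=h_k$. Write $v_{t_k}=PW_1r$ and $v_{t_k+1}=PW_2r$, where $XW_2=F(h_2,h_k;t_k+1)$. Then $XW_1\le XW_2$. Both words end with the same window $Y$, since the block following $h_k$ is not altered. By (D), the elements $f_i=e\al(W_i)$ satisfy $f_ie=e$, so they form a right zero semigroup. They lie in $M_C\al(Y)$, since $e\in M_C\al(X)$. By (A) they are equal, whence $\al(v_{t_k})=\al(v_{t_k+1})$.

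The case in which $(g_k)$ decreases is dual.

Finally, suppose that $(g_k)$ increases and $(h_k)$ decreases. Apply part 3 to $(g_k)$, obtaining $e$ and $P$. Apply its dual to $(h_k)$, obtaining an idempotent $f$ and a suffix $R$ with $f\al(R)=\al(R)$. No block lies above all $g_n$ and below all $h_n$, for it would belong to almost all $Z_n$. So, for each $t\in\{t_k,t_k+1\}$, there are consecutive blocks $m,m'$ of $v_t$ with $m\le g_n$ and $m'\ge h_n$ for some $n$. For large $k$, the window between them is disjoint from $P$ and $R$. Displaying these windows, we have
\[v_{t_k}=Pa_1y_1b_1R,\qquad v_{t_k+1}=Pa_2y_2b_2R.\]
By (D) and its dual, $e\al(a_iy_i)\mathrel{\mathcal R}e$ and $\al(y_ib_i)f\mathrel{\mathcal L}f$. Since $v_{t_k}\sim v_{t_k+1}$, we also have $\pv H\models a_1y_1b_1=a_2y_2b_2$. Now (C) gives $\al(v_{t_k})=\al(v_{t_k+1})$. This proves the characterization for finitely generated $\pv H$.

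5. Each finite orthogroup lies in $\pv{OCR(H)}$ for some finitely generated $\pv H$. So the pseudoidentities for $\pv G$ hold in $\pv{POCR}$, by part 1. They imply the equations listed in part 2, taken with $I(\pv G)$ and $J_C(\pv G)$. By Lemma \ref{ash} these are also the equations for some finitely generated $\pv H$, so they imply $M\in\pv{POCR}$. They form a finite computable list, and hence membership is decidable.

For $\pv{PB}$ the group conditions are vacuous. The equations then involve only the values and contents of words, and are again a finite computable list.
\end{proof}

Condition (i) says that, for each nonempty $C$, the values of the words of content $C$ form a semigroup satisfying \eqref{pcs}, that is, a member of $\pv{PCS}$. Statement (A) is the corresponding form of Auinger's description of $\pv{PCS}$ by one-sided ideals \cite{Au}. Condition (iii) is a variant of Knast's identity \cite{Knast}. Pseudoidentities of the shapes (ii) and (iii) also occur in the study of concatenation hierarchies \cite{AK,PZthree}.

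\subsection{An unsolvable algorithmic problem for $\mathbf{PCR}$}

\begin{Thm}\label{undec}
It is undecidable whether two given regular languages over a nine-letter alphabet are separable by $\pv{PCR}$. Consequently, $\pv{PCR}$-pointlike pairs are not computable, and $\pv{PCR}$ is neither hyperdecidable nor tame.
\end{Thm}

The alphabet is $A=\Sigma\cup\{a,b\}$, where $\Sigma=\{s_0,\dots,s_6\}$ with indices taken modulo $7$. Windows and edges refer to $\Sigma$. In lifts we use only one copy of each $s_i$, again denoted $s_i$. The copies of $a$ and $b$ are called \emph{tokens}. From now on $\sim$ and $\le$ refer to $\pv{CR(H)}$, where $\pv H$ is finitely generated and contains the group of order $2$.

The source of undecidability is that equivalence of two words of prescribed shapes can test an inclusion between sets of tokens. A \emph{frame} is a word $s_1U_1s_2U_2s_3U_3s_4U_4s_5$ in which the $U_i$ are token words.

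\begin{Lemma}\label{test}
Let $V$ and the $V_i$ be frames, and let $W$ and the $W_i$ be token words.
\begin{enumerate}
\item[(a)] If $c(W)\subseteq c(V)$, then $(VWs_6)^NV\sim(VWs_6^2)^NV$.
\item[(b)] Let $w=V_1W_1s_6\cdots V_kW_ks_6V_{k+1}$, $k\ge1$. Let $w'$ be any word of the same form, possibly with other parameters, but with $s_6^2$ in place of $s_6$ throughout. If $w\sim w'$, then $c(W_1)\subseteq c(V_1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The common prefix $VWs_6$ and the common suffix $s_6V$ each contain all letters involved, so the two words are $\mathcal H$-related. Multiplied on the right by $Ws_6$, both become equivalent to $VWs_6$. By Green's lemma they are equivalent.

(b) Suppose that a token $z$ occurs in $w$ but not in $V_{k+1}$. By Lemma \ref{basic}(b), it does not occur in the last frame of $w'$ either, and the factors between the last $z$ and the next $s_1$ in the two words are equivalent. But they contain $s_6$ once and twice, respectively. So all tokens of $w$ occur in $V_{k+1}$.

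Fix a token $z$, and let $\varepsilon_i$ be $1$ if $z\in c(V_i)$ and $0$ otherwise. We apply Lemma \ref{invariant} to the set $\{s_1,\dots,s_6\}$, counting certain edges modulo $2$. Only edges with an odd number of letters $s_6$ will be counted, and $w'$ has none. Counting those that begin with $s_1$ and contain $z$ before their first $s_5$ shows that $\varepsilon_1+\dots+\varepsilon_k$ is even. Counting those that begin with $s_5$ and contain $z$ after their last $s_1$ shows that $\varepsilon_2+\dots+\varepsilon_{k+1}$ is even. Hence $c(V_1)=c(V_{k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
It is undecidable whether the counters of a deterministic two-counter machine, started at zero, are unbounded; otherwise halting would be decidable, contrary to \cite{Minsky}. Given such a machine, we construct regular languages $K^+$ and $K^-$ that are separable if and only if its counters are bounded. Call the counters $a$ and $b$. Precede the program with decrement instructions that empty both counters, and let $q_0$ be the new initial state.

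\smallskip
1. \emph{A system of rules.} We consider predicates of tuples $(U_1,\dots,U_5)$ of token words. Each predicate has an interval $J\subseteq[1,5]$ as its \emph{scope}, and depends only on $U_J=(U_i)_{i\in J}$. Some predicates are \emph{tests}. The \emph{shape tests}, of scope $\{i\}$, are ``$U_i$ contains no copy of $z$'' and ``$U_i$ is a copy of $z$'', for $z\in\{a,b\}$. The \emph{inclusion tests} are
\[c(U_i)\subseteq c(U_j\cdots U_{i-1})\quad(j<i),\qquad c(U_i)\subseteq c(U_{i+1}\cdots U_j)\quad(j>i),\]
with the interval between $i$ and $j$ as scope. The other predicates are $\Win$ of scope $\{2\}$, $\New$ of scope $[3,5]$ and, for each state $q$ of the machine, $S_q$ of scope $[1,2]$ and $R_q$ of scope $[3,5]$.

An equality $c(U_i\cdots U_2)=c(U_3\cdots U_j)$ is a conjunction of inclusion tests. Namely, compare each $U_l$, $3\le l\le j$, with $U_i\cdots U_{l-1}$, and each $U_l$, $i\le l\le2$, with $U_{l+1}\cdots U_j$. So the following abbreviate conjunctions of predicates:
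\begin{align*}
\Low:\quad&c(U_1U_2)=c(U_3U_4U_5),\ \ c(U_2)=c(U_3);\\
\Up_z:\quad&c(U_1U_2)=c(U_3U_4U_5),\ \ c(U_2)=c(U_3U_4),\ \ U_4\text{ is a copy of }z,\ \ \New.
\end{align*}
There are two general rules:
\[\Win\Leftarrow S_{q_0};\qquad \New\Leftarrow\Win,\ c(U_3)\subseteq c(U_2),\ c(U_5)\subseteq c(U_2U_3U_4).\]
An instruction ``in state $q$, increase $z$ and go to $q'$'' contributes
\[S_q\Leftarrow\Low,R_q;\qquad R_q\Leftarrow\Up_z,S_{q'};\qquad S_q\Leftarrow U_1\text{ contains no copy of }z.\]
An instruction ``in state $q$, go to $q''$ if $z=0$; otherwise decrease $z$ and go to $q'$'' contributes
\[S_q\Leftarrow\Up_z,R_q;\qquad R_q\Leftarrow\Low,S_{q'};\qquad S_q\Leftarrow S_{q''},\ U_2\text{ contains no copy of }z.\]
True tests are \emph{derivable}. The conclusion of a rule, of scope $J$, is derivable at $U_J$ if its premises are derivable at some tuple that extends $U_J$ and \textbf{uses only tokens occurring in $U_J$}. Let $\|U\|$ be the pair of numbers of distinct copies of $a$ and of $b$ in $U$.

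\smallskip
\emph{If the counters are unbounded, then $\Win$ is derivable at every word $U$.}

We use induction on the size of $T=c(U)$. Run the machine from $(q_0,\|U\|)$ until an increment is about to exceed the corresponding component of $\|U\|$. We show, backwards along this run, that for each configuration $(q,\nu)$ the predicate $S_q$ is derivable whenever $T$ is the disjoint union of $c(U_1)$ and $c(U_2)$ and $\|U_2\|=\nu$.

At the last configuration, and at a successful zero test, use the third rule of the instruction. At any other instruction choose a token of the relevant type, from $U_1$ for an increment and from $U_2$ for a decrement. Let $U_4$ be this token, and let $U_3$ and $U_5$ be $U_2$ and $U_1$ with this token deleted. By induction $\Win$ is derivable at $U_3U_5$, so $\New$ is derivable at $(U_3,U_4,U_5)$. The first two rules of the instruction now derive $S_q$ from $S_{q'}$ at the pair in which the chosen token has changed sides. Finally, $\Win\Leftarrow S_{q_0}$ applies with $U_1$ empty.

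\smallskip
\emph{If the counters stay below $n$, let $T$ consist of $n$ copies of $a$ and $n$ copies of $b$. Then the rules have a model on the tuples over $T$ in which truth depends only on the contents of the entries, true tests are true, and $\Win$ is false when $c(U_2)=T$.}

Interpret the tests literally, except that ``$U_i$ is a copy of $z$'' means that $c(U_i)$ consists of one copy of $z$. Let $\mathcal C$ be the set of configurations reached from $(q_0,(n,n))$. The other predicates are declared \textbf{false} exactly in the following cases:
\[
\begin{array}{ll}
\Win:&c(U_2)=T;\\
\New:&c(U_3U_4U_5)=T\text{ and }c(U_4)\subseteq c(U_3);\\
S_q:&c(U_1U_2)=T\text{ and }(q,\|U_2\|)\in\mathcal C;\\
R_q\text{ (increment)}:&c(U_3U_4U_5)=T\text{ and }(q,\|U_3\|)\in\mathcal C;\\
R_q\text{ (decrement)}:&c(U_3U_4U_5)=T\text{ and }(q',\|U_3\|)\in\mathcal C.
\end{array}
\]
If $\Win$ is false, so is $S_{q_0}$. If $\New$ is false and the two tests in its rule hold, then $c(U_2)=T$, so $\Win$ is false. When the total content is $T$, the condition $\Low$ gives $\|U_2\|=\|U_3\|$, and $\Up_z$ forces $\|U_2\|$ to be $\|U_3\|$ with the $z$-component increased by exactly one. This verifies the first two rules of each instruction. The rule for the zero test is clear. The third rule for an increment holds because no counter of value $n$ is increased in $\mathcal C$.

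\smallskip
2. \emph{An automaton.} We construct a finite automaton whose transitions are labelled by regular sets of edges over $A$. A transition \emph{carries} the lifts of the edges in its label. A word, or a lift of it, \emph{leads from $p$ to $q$} if it begins and ends with a window and its sequence of edges can be read along a path from $p$ to $q$. Each position lies in boundedly many edges, so the words over $A$ leading from $p$ to $q$ form an effectively regular language.

A window \emph{of offset $t\in\mathbb Z$} is a word
\[s_tU_ts_{t+1}^{i_1}U_{t+1}\cdots s_{t+5}^{i_5}U_{t+5}s_{t+6}\qquad(i_1,\dots,i_5\ge1),\]
whose \emph{entries} $U_l$ are words over $\{a,b\}$ or token words. It is \emph{plain} if all exponents are $1$. Let $E_t(i,j)$ be the set of edges
\[s_tU_ts_{t+1}^iU_{t+1}s_{t+2}U_{t+2}\cdots s_{t+5}U_{t+5}s_{t+6}^jU_{t+6}s_t\qquad(U_l\in\{a,b\}^*).\]
They go from offset $t$ to offset $t+1$. Below, a \emph{new number} is an integer $\ge3$ that has not been used before. Let $N_0$ be an even number exceeding all new numbers used in the construction.

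A \emph{link at $t$} from a pair of states $(p,p')$ to a pair $(q,q')$ consists of a new number $\gamma$, two new pairs $(p_1,p_1')$ and $(p_2,p_2')$, the transitions
\[p\xrightarrow{E_t(1,\gamma)}p_1\xleftarrow{E_t(\gamma,\gamma)}p_2\xrightarrow{E_t(\gamma,1)}q,\]
and their three \emph{twins} between the primed states. The states are partitioned into \emph{cells}. The two new pairs of a link are cells, of offsets $t+1$ and $t$. States not assigned to a cell below are singleton cells.

\emph{Predicates.} A predicate $P$ of scope $[j,j']$ has a cell $(P_t^-,P_t^+)$ of offset $t$ for each $t$ with $j'-5\le t\le j$. Its cells of offsets $t$ and $t+1$ are joined by a link at $t$.

\emph{Rules.} A rule $P\Leftarrow Q_1,\dots,Q_k$ has a cell $\{r_0,\dots,r_{2k}\}$ of offset $1$. There are links at $0$ from the offset $0$ pair of $Q_i$ to both $(r_{2i-2},r_{2i-1})$ and $(r_{2i-1},r_{2i})$, and from the offset $0$ pair of $P$ to $(r_0,r_{2k})$.

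\emph{Shape tests.} For a shape test $P$, twin transitions go from $P_0^-$ and $P_0^+$ to one new state. They are labelled by those edges of $E_0(1,\gamma)$, with $\gamma$ new, whose entries have the required shape.

\emph{Inclusion tests.} Let $P$ be $c(U_i)\subseteq c(U_j\cdots U_{i-1})$, and put $t=i-5$. Let $\mathcal V$ be the set of words $s_{t+1}U_{t+1}\cdots s_{t+4}U_{t+4}s_{t+5}$ over $A$ in which $U_l$ is empty for $l<j$. Twin transitions go from $P_t^-$ and $P_t^+$ to one new state. Their labels are
\[s_t\bigl((\mathcal V\,\{a,b\}^*s_{t+6}^\nu)^{N_0}\bigr)^+\,\mathcal V\,s_t,\]
with $\nu=1$ and $\nu=2$, respectively. For $c(U_i)\subseteq c(U_{i+1}\cdots U_j)$ use the mirror image of this construction, with transitions from a new state to the pair of offset $i$.

\emph{Return paths.} For each transition $p\to q$ introduced so far, take a new number $\delta$. If $sms$ and $sm's$ are in its label, the edges of $sms^\delta m's$ between these two are those containing $s^\delta$. There is one such edge for an inclusion test, and there are six, with distinct first letters, otherwise. Add a path from $q$ to $p$ with new inner states, whose transitions are labelled by the sets of edges occurring in these places.

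Similar edges have the same first letter, and if $N_0$ divides the exponent of $\pv H$ they contain each $s_i$ equally often modulo $N_0$. The edges of a return path are recognized by the count $\delta$. Among the others, those of a link or a shape test are recognized by $\gamma$, and those of inclusion tests by a count $0$. Therefore:
\begin{itemize}
\item[($\dag$)] Distinct transitions carry similar edges only if they are twins, or are the test transitions of two different inclusion tests.
\end{itemize}

Let $X(U)$ be the plain window of offset $0$ with $U_2=U$ and all other entries empty. Let $K^+$ consist of the words that lead from $\Win_0^+$ to $\Win_0^+$ and begin with some $X(U)$, $U\in aba\{a,b\}^*$. Let $K^-$ consist of those that lead from $\Win_0^-$ to $\Win_0^+$ and begin with some $X(U)$, $U\in abb\{a,b\}^*$.

\smallskip
3. \emph{If the counters are unbounded, then $K^+$ and $K^-$ are not separable.} It suffices to find an alternating chain for each finitely generated $\pv H$ containing the cyclic group of order $N_0$.

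For a lifted window $X$, write $p\equiv_Xq$ if there are words equivalent to $X$, beginning and ending with $X$, that lead from $p$ to $q$ and from $q$ to $p$. This is an equivalence relation. Let $p\to q$ and $p'\to q'$ be twins carrying similar edges $e$ and $e'$, both from $X$ to $Y$. Then
\begin{itemize}
\item[($\ddag$)] $q\equiv_Yq'$ implies $p\equiv_Xp'$ if $c(e)=c(X)$, and\\ $p\equiv_Xp'$ implies $q\equiv_Yq'$ if $c(e)=c(Y)$.
\end{itemize}
For the first assertion, write $e=lY$ and let $w\sim Y$ lead from $q$ to $q'$. Let $s$ be the first letter of $e$, and let $\delta$ belong to the return path of $p'\to q'$. The word
\[lw\,s^{\delta-2}(e's^{\delta-2})^{N-1}X\]
leads from $p$ to $p'$ and is equivalent to $(es^{\delta-2})^NX\sim X$. The other direction is symmetric, and the second assertion is dual.

Consider a link, and plain windows $Z,Z'$ of the offsets of its two ends, in either order. Suppose that they agree in their five common entries, and that the remaining entry of $Z'$ uses only tokens from these. If the end pair belonging to $Z'$ is $\equiv_{Z'}$-related, then the other end pair is $\equiv_Z$-related. This follows by three applications of ($\ddag$), taking the non-common entries of the two intermediate windows to be empty.

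Say that $P$ \emph{holds} at a plain window $X$ of offset $t$ if $P_t^-\equiv_XP_t^+$. Let $P$ have scope $J=[j,j']$. Suppose that it holds at a window $X'$ all of whose tokens occur in $U_J$. Then it holds at every plain window $X$ that has the same entries on $J$. Indeed, pass from $X$ to $X'$ by shifting up to offset $j$, down to offset $j'-5$, and up to the offset of $X'$. Take each entry that comes into the window from $X'$ if $X'$ has that position, and empty otherwise. The previous paragraph applies to each shift.

It follows by induction that \emph{a predicate derivable at $U_J$ holds at every plain window with these entries}. For a true test, take the entries outside its scope empty and apply ($\ddag$) to its twin transitions, using Lemma \ref{test}(a) or its dual for inclusion tests. For a rule, put the witnessing tuple into windows of offsets $0$ and $1$, with $U_0$ and $U_6$ empty. The links of the premises give $r_0\equiv r_1\equiv\dots\equiv r_{2k}$. So the conclusion holds at the window of offset $0$, and all tokens of that window occur in its scope.

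By part 1, $\Win$ thus holds at $X(\bar U)$ for each $U\in\{a,b\}^*$. Hence there are words $w^\pm\ge X(U)$, beginning and ending with $X(U)$, that lead from $\Win_0^\mp$ to $\Win_0^\pm$. If $v=X(U)r\in K^+$, then $v\le w^+r$, and $w^+r$ leads from $\Win_0^-$ to $\Win_0^+$. In its first window, replace $U$ with $(abb)^NU\ge U$. The new word can be read along the same path, since no label puts a condition on an entry in which both $a$ and $b$ are allowed. It therefore belongs to $K^-$. In the same way, using $(aba)^N$, each word of $K^-$ lies below a word of $K^+$. Starting from $X(aba)\in K^+$ we obtain an alternating chain.

\smallskip
4. \emph{If the counters are bounded, then $K^+$ and $K^-$ are separable.} Take $n$, $T$ and the model from part 1. Let $\pv H$ be generated by the cyclic group of order $N_0$ and the symmetric group on the states of the automaton.

For each window $X$ over $\Sigma\cup T$ we define an equivalence $\approx_X$ on the states, which relates only states in the same cell. On a cell of offset $t$ it is the identity unless $X$ is equivalent to a window of offset $t$. In that case the contents of the entries of the latter window depend only on the class of $X$, by Lemma \ref{basic}(b), and we evaluate predicates on them in the model.
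\begin{itemize}
\item A pair of $P$, or an inner pair of a link starting at a pair of $P$, is related if and only if $P$ is true.
\item On the cell of a rule $P\Leftarrow Q_1,\dots,Q_k$, take the least equivalence that relates $r_{2i-2},r_{2i-1},r_{2i}$ whenever $Q_i$ is true, and relates all $r_{2i}$ if $P$ is true.
\end{itemize}
In the second case, each of $(r_{2i-2},r_{2i-1})$ and $(r_{2i-1},r_{2i})$ is related exactly when $Q_i$ is true. Since the rule holds in the model, $(r_0,r_{2k})$ is related exactly when $P$ is true.

Let $p\to q$ and $p'\to q'$ carry similar edges, one of which goes from $X$ to $Y$. We claim that
\[p\approx_Xp'\iff q\approx_Yq'.\]
We may assume that the transitions are distinct and use ($\dag$). For twins in a link, both sides express the truth of the same predicate, whose scope lies in the entries common to $X$ and $Y$. For the twins of a test, one side is trivially true and the other says that the test is true. This holds by the choice of labels for a shape test, and by Lemma \ref{test}(b) or its dual for an inclusion test. For transitions of different inclusion tests, both sides are false.

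Order the states, and let $p_X$ be the least state in the $\approx_X$-class of $p$. By the claim, each similarity class of edges $e$ from $X$ to $Y$ defines a partial injection $p_X\mapsto q_Y$, where $p\to q$ runs through the transitions carrying a member of the class. Extend it to a permutation $f(e)$. If a word $w$ with first window $X$ and last window $Y$ leads from $p$ to $q$, then $f(w)$ maps $p_X$ to $q_Y$.

Suppose now that $v_0\le v_1\le\cdots$ alternates between $K^+$ and $K^-$, and let $v_k$ begin with $X(W_k)$. By Lemma \ref{basic}(b), some lift of $W_{k+1}$ is equivalent to $\overline{W_k}$. It has the same letters as $\overline{W_k}$, in the same order of first occurrence. As $W_k$ and $W_{k+1}$ begin with $ab$ and differ in their third letter, the third letter of this lift is a repetition. Hence the numbers of $a$'s and of $b$'s in $W_k$ never decrease, and they increase in turn.

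For large $k$ there is thus a lift $u$ of $v_k$ over $\Sigma\cup T$ whose first window $X$ satisfies $c(U_2)=T$. Let $v\sim u$ be a lift of $v_{k+1}$. The first windows of $u$ and $v$ are equivalent, and so are their last windows. By Lemma \ref{invariant}, $f(u)=f(v)$. This permutation maps $(\Win_0^-)_X$ and $(\Win_0^+)_X$ to the same state, so $\Win_0^-\approx_X\Win_0^+$. But $\Win$ is false at $X$. Hence there is no alternating chain, and Corollary \ref{chains} shows that $K^+$ and $K^-$ are separable.

\smallskip
5. This proves that separability is undecidable. Let $\al:A^*\to M$ be an onto homomorphism recognizing both languages. They are inseparable if and only if some pair in $\al(K^+)\times\al(K^-)$ is $\pv{PCR}$-pointlike \cite{Aalg}. So pointlike pairs are not computable. Finally, tame pseudovarieties are hyperdecidable, and hyperdecidable ones have computable pointlike sets \cite{ASt}.
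\end{proof}

The relations $\equiv_X$, and the completion of partial injections to permutations in part 4, follow the folding technique for subgroups of free groups \cite{Stallings}, applied here to the graph of windows. The argument concerns separation only. It does not show that $K^+$ and $K^-$ are themselves recognized in $\pv{PCR}$ when the counters are bounded, and it leaves open whether membership in $\pv{PCR}$ is decidable.

\begin{thebibliography}{99}
\bibitem{Abook} J.~Almeida, \emph{Finite Semigroups and Universal Algebra}, World Scientific, 1995.
\bibitem{Apower} J.~Almeida, Power semigroups: results and problems, in: \emph{Algebraic Engineering}, World Scientific, 1999.
\bibitem{Aalg} J.~Almeida, Some algorithmic problems for pseudovarieties, \emph{Publ. Math. Debrecen} 54 (1999).
\bibitem{AK} J.~Almeida and O.~Kl\'{\i}ma, New decidable upper bound of the second level in the Straubing--Th\'erien concatenation hierarchy of star-free languages, \emph{Discrete Math. Theor. Comput. Sci.} 12 (2010).
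\bibitem{ASt} J.~Almeida and B.~Steinberg, On the decidability of iterated semidirect products and applications to complexity, \emph{Proc. London Math. Soc.} 80 (2000).
\bibitem{Ash} C.~J.~Ash, Inevitable graphs: a proof of the type II conjecture and some related decision procedures, \emph{Internat. J. Algebra Comput.} 1 (1991).
\bibitem{Au} K.~Auinger, On the power pseudovariety $\mathbf{PCS}$, \emph{Publ. Mat.} 56 (2012).
\bibitem{AS} K.~Auinger and B.~Steinberg, On the extension problem for partial permutations, \emph{Proc. Amer. Math. Soc.} 131 (2003).
\bibitem{Brown} T.~C.~Brown, An interesting combinatorial method in the theory of locally finite semigroups, \emph{Pacific J. Math.} 36 (1971).
\bibitem{CMM} W.~Czerwi\'nski, W.~Martens and T.~Masopust, Efficient separability of regular languages by subsequences and suffixes, \emph{Proc. ICALP} 2013.
\bibitem{HR} K.~Henckell and J.~Rhodes, The theorem of Knast, the $PG=BG$ and type II conjectures, in: \emph{Monoids and Semigroups with Applications}, World Scientific, 1991.
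\bibitem{Kad} J.~Ka\v{d}ourek, About the power pseudovariety $\mathbf{PCS}$, \emph{Rocky Mountain J. Math.} 51 (2021).
\bibitem{KP} J.~Ka\v{d}ourek and L.~Pol\'ak, On the word problem for free completely regular semigroups, \emph{Semigroup Forum} 34 (1986).
\bibitem{Knast} R.~Knast, A semigroup characterization of dot-depth one languages, \emph{RAIRO Inform. Th\'eor.} 17 (1983).
\bibitem{Minsky} M.~Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.
\bibitem{PR} J.-\'E.~Pin and C.~Reutenauer, A conjecture on the Hall topology for the free group, \emph{Bull. London Math. Soc.} 23 (1991).
\bibitem{PZgroup} T.~Place and M.~Zeitoun, Group separation strikes back, arXiv:2205.01632.
\bibitem{PZthree} T.~Place and M.~Zeitoun, Dot-depth three, return of the $\mathcal J$-class, arXiv:2401.16195.
\bibitem{RZ} L.~Ribes and P.~A.~Zalesskii, On the profinite topology on a free group, \emph{Bull. London Math. Soc.} 25 (1993).
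\bibitem{Stallings} J.~R.~Stallings, Topology of finite graphs, \emph{Invent. Math.} 71 (1983).
\end{thebibliography}

\end{document}
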